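\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{subsection}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Critical points of Cox equations:\\ Mori chambers in Fano families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Fernex and Hacon asked whether deformations preserve the Mori chamber
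decomposition of a terminal $\bQ$-factorial Fano variety. Totaro found
singular counterexamples, which leaves the case of Fano manifolds of
dimension at least five. We give an affirmative answer, in every
dimension, for Fano manifolds whose Cox ring is a complete intersection.
These include all Fano manifolds with a torus action of complexity one.
The chambers then depend only on the degrees of the generators and of the
relations. The result extends to quasi-smooth terminal Fano varieties with
such Cox rings. For Fano manifolds with arbitrary Cox rings the question
is not settled here.
\end{abstract}

\noindent\emph{Mathematics Subject Classification.} Primary 14J45, 14E30;
Secondary 14L24, 14M10.

\noindent\emph{Key words.} Cox ring, Fano variety, Mori chamber,
deformation, complete intersection.

\section{Part I, background}

\subsection{Orbit cones and chambers}\label{ConesSection}

We work over $\bC$. Let $\Lambda$ be a finitely generated abelian group
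and let $\bT$ be the torus $\Hom(\Lambda/\mathrm{torsion},\bC^*)$. We
grade $S=\bC[x_1,\dots,x_m]$ by $\deg x_i=w_i\in\Lambda$. The grading is
always assumed to be positive, that is, some homomorphism
$\delta:\Lambda\to\bZ$ is positive on all $w_i$. Fix degrees
$e_1,\dots,e_c$ with $\delta(e_a)>0$ and put
\begin{equation}\label{Kappa}
 Q=\bigoplus_{a=1}^c S_{e_a},\qquad
 \kappa=\sum_{i=1}^m w_i-\sum_{a=1}^c e_a .
\end{equation}
A system $q=(q_1,\dots,q_c)\in Q$ has a $\bT$-invariant zero set
$Y_q\subseteq\bC^m$, which contains the origin.

If the coordinates of an affine space carry degrees in $\Lambda$, the
\emph{orbit cone} $\omega(z)\subseteq\Lambda_\bR$ of a point $z$ is the
convex cone spanned by the degrees of the coordinates which do not vanish
at $z$. Every face of $\omega(z)$ is the orbit cone of a point of
$\overline{\bT z}$.

Take the union of the cones $\omega(y)$, $y\in Y_q$, and remove from it
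those which have empty interior. The connected components of what remains
will be called the \emph{chambers of $q$}. For a subspace
$V\subseteq\Lambda_\bR$ spanned by some of the $w_i$ we set
\begin{equation}\label{Sigma}
 \bC^V=\{x\in\bC^m:\ x_i=0\text{ if }w_i\notin V\},\qquad
 \Sigma_q(V)=\bigcup_{y\in Y_q\cap\bC^V}\omega(y).
\end{equation}
Each $\Sigma_q(V)$ is a finite union of closed cones, and these sets
together determine the chambers of $q$.

\subsection{Cox rings of Fano varieties}\label{CoxSection}

Let $X$ be a terminal $\bQ$-factorial Fano variety and $\Lambda=\Cl X$.
The ring $\Cox X$ is positively graded, and it is finitely generated by
\cite[Cor.~1.3.2]{BCHM}. We write $\Cox X=S/(q)$, using a minimal system
of homogeneous generators, so that all $q_a$ lie in $(x_1,\dots,x_m)^2$.

By Hu and Keel \cite{HuKeel}, see also \cite[Sect.~3.1.1, 3.3.4]{ADHL},
the Mori chamber decomposition of the effective cone of $X$ is the GIT
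fan of $Y_q$. The smallest cone of this fan which contains a class
$\theta$ is the intersection of the orbit cones containing $\theta$. It
has full dimension exactly when all these orbit cones do. Hence the open
Mori chambers of $X$ are the chambers of $q$. The closures of those lying
in the movable cone are the nef cones of the small $\bQ$-factorial
modifications of $X$.

As $-K_X$ is ample, the characteristic space of $X$ is
\[
 \widehat X=\{y\in Y_q:\ -K_X\in\omega(y)\},
\]
see \cite[Sect.~1.6.3]{ADHL}. We call $X$ \emph{quasi-smooth} if
$\widehat X$ is smooth. A smooth $X$ is quasi-smooth, since
$\widehat X\to X$ is then a principal bundle. Our results concern the
following situation.

\begin{assumption}\label{Standing}
The variety $X$ is a terminal $\bQ$-factorial Fano variety and
\begin{enumerate}
\item $X$ is smooth or, more generally, quasi-smooth,
\item $\Cox X=S/(q)$ is a complete intersection, that is,
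$q_1,\dots,q_c$ is a regular sequence.
\end{enumerate}
\end{assumption}

The second condition holds, for instance, if a torus of dimension
$\dim X-1$ acts effectively on $X$, by a theorem of Hausen and S\"u\ss\
\cite{HausenSuess}.

We need two facts about Cox rings. The first is due to Brown \cite{Brown}
for smooth $X$; for the general case see \cite{GOST} and \cite{Braun}. The
second is the adjunction formula of Berchtold and Hausen \cite{BH}, see
also \cite[Sect.~3.3.3]{ADHL}.

\begin{theorem}\label{KnownCox}
The spectrum of the Cox ring of a terminal $\bQ$-factorial Fano variety
$X$ is normal and has canonical singularities. If $\Cox X=S/(q)$ is a
complete intersection, then $-K_X=\kappa$.
\end{theorem}

\subsection{Question of de Fernex and Hacon}\label{QuestionSection}

Wi\'sniewski proved that the nef cone is locally constant in a smooth
family of Fano manifolds, \cite{Wis1}, \cite{Wis2}. De Fernex and Hacon
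showed that the movable cone of a terminal $\bQ$-factorial Fano variety
does not change under deformations, and asked the same about its
decomposition into Mori chambers, \cite[Thm.~6.8, Rem.~6.2]{dFH}. They
obtained a positive answer in dimension at most three, for Gorenstein
fourfolds, and for toric varieties, which they proved to be rigid,
\cite[Thms.~6.9, 7.1]{dFH}. Choi, Li and Zhou \cite{CLZ} prove constancy
of the chambers in families of Fano type over a suitable open subset of
the base; this gives no information at a prescribed fibre.

In general the answer is negative, by Totaro \cite{Totaro}. In Cox
coordinates his basic examples are given by one equation,
\begin{equation}\label{TotaroExample}
 x_0y_0+\dots+x_by_b=tz ,
\end{equation}
in variables $x_0,\dots,x_a$ of degree $(1,0)$, $y_0,\dots,y_b$ of degree
$(0,1)$ and $z$ of degree $(1,1)$, where $a\geq b\geq2$. The fibre over
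$t\neq0$ is $\bP^a\times\bP^b$. For $t=0$ the hypersurface contains the
$z$-axis, and the ray through $(1,1)$ becomes a wall. The special fibre is
a singular terminal $\bQ$-factorial Fano variety if $a>b$, and a smooth
weak Fano variety if $a=b$.

To our knowledge the question is open for Fano manifolds of dimension at
least five. Wi\'sniewski's argument uses smoothness, and it cannot be
repeated in the other chambers, because the corresponding models are
usually singular. In Theorem \ref{Main} we answer the question under
Assumption \ref{Standing}. The family \eqref{TotaroExample} shows that,
even when the Cox ring has a single relation, one can neither drop
quasi-smoothness nor replace Fano by weak Fano.

\subsection{Cox rings in families}\label{FamiliesSection}

By a deformation of $X$ we mean a flat projective morphism $\cX\to B$ to
a smooth pointed curve $(B,0)$ with $X_0=X$. The next theorem is due to de
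Fernex and Hacon \cite{dFH}; we use the formulation of
\cite[Thm.~6.1]{Totaro}. Finite generation follows from
\cite[Cor.~1.3.2]{BCHM} applied to $\cX\to B$.

\begin{theorem}\label{Flat}
Let $\cX\to B$ be a deformation of a terminal $\bQ$-factorial Fano
variety. After replacing $B$ by an affine \'etale neighbourhood of $0$,
all fibres are terminal $\bQ$-factorial Fano varieties, a subgroup
$\Lambda\subseteq\Cl\cX$ restricts isomorphically onto every $\Cl X_t$,
and
\[
 \cR=\bigoplus_{D\in\Lambda}H^0(\cX,\cO(D))
\]
is a flat finitely generated $\cO(B)$-algebra whose fibre at $t$ is
$\Cox X_t$.
\end{theorem}

Thus every deformation is obtained by moving the equations.

\begin{lemma}\label{Lift}
In the situation of Theorem \ref{Flat} let $\Cox X_0=S/(q)$. After
shrinking $B$, there is a morphism $B\to Q$, $t\mapsto q(t)$, such that
$q(0)=q$ and $\Cox X_t\simeq S/(q(t))$ as $\Lambda$-graded rings for all
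$t\in B$.
\end{lemma}

\begin{proof}
Put $O=\cO_{B,0}$. Homogeneous lifts of the generators define a map
$S\otimes O\to\cR_O$. The graded pieces of both sides are finite free
$O$-modules, so the map is onto by Nakayama's lemma, and its kernel $I$
satisfies $I\otimes_O\bC=(q)$. Homogeneous lifts of the $q_a$ to $I$
generate $I$, again by Nakayama's lemma in each degree. Both algebras are
finitely generated, so this presentation extends over a neighbourhood
of~$0$.
\end{proof}

\subsection{Log canonical complete intersections}\label{LcSection}

Kawakita's inversion of adjunction \cite{Kawakita} implies the following.
Let $M$ be a normal Gorenstein variety, $H\subset M$ a normal Cartier
divisor, and $D$ an effective Cartier divisor having no component in
common with $H$. If $(H,D_{|H})$ is log canonical, then $(M,H+D)$ is log
canonical near $H$. We will use it through a numerical consequence.

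\begin{lemma}\label{LcInequality}
Suppose that $q$ is a regular sequence and $S/(q)$ is normal and log
canonical. Give the variables real weights $\alpha_i\geq0$, and suppose
that every monomial of $q_a$ has weight at least $\varepsilon_a$. Then
$\sum_i\alpha_i\geq\sum_a\varepsilon_a$.
\end{lemma}

\begin{proof}
Let $D_a=\operatorname{div}q_a$ and let $M_k$ be the scheme
$D_1\cap\dots\cap D_k$, with $M_0=\bC^m$. A local ring is normal if its
quotient by a non-zero-divisor in the maximal ideal is normal. Hence all
$M_k$ are normal near the origin. By descending induction on $k$ and
inversion of adjunction, the pair $(M_k,\sum_{a>k}D_{a|M_k})$ is log
canonical near the origin. For $k=0$ we evaluate the log discrepancy of
the monomial valuation $v$ with weights $\alpha_i$, whose centre contains
the origin. This gives $\sum\alpha_i\geq\sum v(q_a)$, first for rational
weights and then, by continuity, for real ones.
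\end{proof}

\section{Part II, results}

\subsection{The Cayley function}\label{CayleySection}

We record linear dependences among the differentials $dq_a$ by the Cayley
trick, as in Witten's linear sigma model \cite{Witten}. Introduce
variables $p_a$ of degree $-e_a$ and consider the $\bT$-invariant function
\[
 W_q=\sum_{a=1}^c p_aq_a\qquad\text{on}\quad E=\bC^m\times\bC^c .
\]
Its critical locus is
\[
 C_q=\Big\{(y,p)\in E:\ y\in Y_q,\quad \sum_a p_a\,dq_a(y)=0\Big\}.
\]
We denote the coordinates of $E$, taken together, by $z_j$ and their
degrees by $u_j$. Note that $\sum_j u_j=\kappa$.

The null cone $\cN\subseteq E$ is the common zero set of the non-constant
$\bT$-invariant monomials. Since the grading of $S$ is positive, each of
these monomials involves some $p_a$, so $\cN$ contains $\{p=0\}$. We say
that $q$ is \emph{tame} if $C_q\subseteq\cN$. For example, the equation
\eqref{TotaroExample} with $t=0$ is not tame, because the plane with
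coordinates $z$ and $p$ is critical and $pz$ is invariant.

We will show that the Cox equations are tame under Assumption
\ref{Standing}, and that all tame systems in $Q$ have the same chambers.

The first lemma is a dimension count of the kind used in criteria for
quasi-smoothness, cf.~\cite{Fletcher}. We write $r_+=\max(r,0)$.

\begin{lemma}\label{Count}
Give the coordinates $z_j$ real weights $r_j$ for which $W=W_q$ is
homogeneous of weight $d$. Let $z\in C_q$ be a point such that $r_j\geq0$
whenever $z_j\neq0$. Let $z'$ be obtained from $z$ by setting the
coordinates of positive weight equal to zero, and let $E^-$ be the span of
the coordinate axes of negative weight. Then $z'\in C_q$. If
$C_q\cap(z'+E^-)=\{z'\}$, then
\begin{equation}\label{CountInequality}
 \sum_j(r_j-d)_+\ \geq\ \sum_j(-r_j)_+ .
\end{equation}
\end{lemma}

\begin{proof}
The derivative $\partial_jW$ is homogeneous of weight $d-r_j$. So the
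points $(s^{r_j}z_j)_j$, $s>0$, are critical, and so is their limit $z'$
as $s\to0$.

The non-zero coordinates of $z'$ have weight zero. Therefore
$f_j(v)=\partial_jW(z'+v)$ is a polynomial on $E^-$ which is homogeneous
of degree $r_j-d$ for the positive weights $-r_i$, and $f_j(0)=0$. For
$s>0$ let $E_s\subseteq E^-$ be the span of the axes with $-r_i\geq s$. If
$r_j-d<s$, then $f_j$ vanishes identically on $E_s$. By hypothesis the
remaining $f_j$ have no common zero in $E_s$ except the origin, so there
are at least $\dim E_s$ of them:
\[
 \#\{j:\ r_j-d\geq s\}\ \geq\ \#\{j:\ -r_j\geq s\}.
\]
Integration over $s\in(0,\infty)$ yields \eqref{CountInequality}.
\end{proof}

\subsection{Critical points and the anticanonical class}\label{CriticalSection}

The next two proofs use extremal choices modelled on Kempf's optimal
one-parameter subgroups, \cite{Kempf}. Only finitely many sets occur as
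the support $\{j:z_j\neq0\}$ of a point of $E$, so all extrema over points
are attained. We fix a Euclidean scalar product on $\Lambda_\bR$.

\begin{lemma}\label{First}
If $q\in Q$ is not tame, then there is a point $z\in C_q\setminus\cN$ with
$\kappa\in\omega(z)$.
\end{lemma}

\begin{proof}
Choose $z\in C_q\setminus\cN$ for which the distance from $\kappa$ to
$\omega(z)$ is minimal, and suppose that this distance is positive. Let
$\theta$ be the point of $\omega(z)$ nearest to $\kappa$ and put
$\lambda=\langle\kappa-\theta,\,\cdot\,\rangle$. Then $\lambda\leq0$ on
$\omega(z)$, $\lambda(\theta)=0$ and $\lambda(\kappa)>0$.

We apply Lemma \ref{Count} with $r_j=-\lambda(u_j)$ and $d=0$. Invariant
monomials have weight zero, so they take the same values at $z$ and $z'$.
Thus $z'\notin\cN$. The cone $\omega(z')$ is the face
$\omega(z)\cap\ker\lambda$, and so it contains $\theta$. As
$\sum r_j=-\lambda(\kappa)<0$, the inequality \eqref{CountInequality}
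fails. Hence $z''=z'+v$ is critical for some non-zero $v\in E^-$.

The support of $z''$ contains that of $z'$, so $z''\notin\cN$. It also
contains an index $j$ with $\lambda(u_j)>0$. For small $s>0$ the point
$\theta+su_j\in\omega(z'')$ is closer to $\kappa$ than $\theta$ is. This
contradicts the choice of $z$.
\end{proof}

For the point $z=(y,p)$ just found, $y$ is a singular point of the scheme
defined by $q$. However, $y$ need not lie in the characteristic space: we
only know that $\kappa+\sum s_ae_a\in\omega(y)$ for some $s_a\geq0$. To
deal with this we use log canonicity.

\begin{lemma}\label{Second}
Suppose that $q$ is a regular sequence, $S/(q)$ is normal and log
canonical, and $Y_q$ is smooth at every point $y$ with
$\kappa\in\omega(y)$. Then the set
\[
 Z=\{z=(y,p)\in C_q:\ p\neq0,\ \kappa\in\omega(z)\}
\]
is empty.
\end{lemma}

\begin{proof}
To a linear form $\lambda$ on $\Lambda_\bR$ we now attach the weights
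\begin{equation}\label{Weights}
 r(x_i)=-\lambda(w_i),\qquad r(p_a)=1+\lambda(e_a),
\end{equation}
for which $W_q$ is homogeneous of weight $1$. For $z\in E$ let $P(z)$ be
the polyhedron of those $\lambda$ which give non-negative weights to all
coordinates in the support of $z$. It contains $0$, and its recession cone
consists of the forms which are non-positive on $\omega(z)$. Consequently
the function $\lambda\mapsto\lambda(\kappa)$ is bounded above on $P(z)$ if
and only if $\kappa\in\omega(z)$.

Let $z=(y,p)\in Z$ and let $\mu(z)$ be the maximum of $\lambda(\kappa)$ on
$P(z)$. The differentials $dq_a(y)$ are dependent, so $Y_q$ is singular at
$y$ and $\kappa\notin\omega(y)$. A small multiple of a form separating
$\kappa$ from $\omega(y)$ belongs to $P(z)$. Therefore $\mu(z)>0$. Let
$\lambda_z$ be the unique element of least norm in the face of $P(z)$ on
which the maximum is attained.

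Suppose that $Z\neq\emptyset$. Among the points of $Z$ with minimal $\mu$
choose $z$ with $\|\lambda_z\|$ maximal. Put $\lambda=\lambda_z$ and
$\mu=\mu(z)$, and form $z'\in C_q$ as in Lemma \ref{Count}, using the
weights \eqref{Weights}.

Passing from $P(z)$ to $P(z')$ removes only inequalities which are strict
at $\lambda$, so the two polyhedra agree near $\lambda$. By convexity,
$\lambda$ still maximizes the value at $\kappa$ on $P(z')$, and it still
has least norm among the maximizers. In particular $\kappa\in\omega(z')$.
The $p$-component of $z'$ is non-zero, for otherwise $P(z')$ would be a
cone and the maximum would be $0$. Thus $z'\in Z$, $\mu(z')=\mu$ and
$\lambda_{z'}=\lambda$.

Suppose that $z''=z'+v$ is critical for a non-zero $v\in E^-$. Its support
contains that of $z'$ and a coordinate of negative weight. So $z''\in Z$
and $P(z'')\subseteq P(z')\setminus\{\lambda\}$. Then either
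$\mu(z'')<\mu$, or $\mu(z'')=\mu$ and $\|\lambda_{z''}\|>\|\lambda\|$.
Both contradict the choice of $z$. Hence \eqref{CountInequality} holds
with $d=1$.

Let $[r]=\min(r_+,1)$ denote the truncation of $r\in\bR$ to the unit
interval. Since $r=[r]+(r-1)_+-(-r)_+$, the inequality
\eqref{CountInequality} says that $\sum r_j\geq\sum[r_j]$. Put
\[
 \alpha_i=[-\lambda(w_i)],\qquad \varepsilon_a=[-\lambda(e_a)].
\]
We have $\sum r_j=c-\lambda(\kappa)=c-\mu$. From $[1-r]=1-[r]$ we get
$\sum[r_j]=\sum\alpha_i+c-\sum\varepsilon_a$. Therefore
\begin{equation}\label{Violation}
 \sum_i\alpha_i\ \leq\ \sum_a\varepsilon_a-\mu\ <\ \sum_a\varepsilon_a .
\end{equation}

On the other hand, $[r+r']\leq[r]+[r']$ for all real $r,r'$. This is clear
if one of the two numbers is at least $1$, and otherwise it follows from
$r\leq[r]$ and $r'\leq[r']$. If $\prod x_i^{n_i}$ is a monomial of $q_a$,
then $e_a=\sum n_iw_i$, and hence $\varepsilon_a\leq\sum n_i\alpha_i$. Now
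\eqref{Violation} contradicts Lemma \ref{LcInequality}.
\end{proof}

\begin{corollary}\label{CoxTame}
If $X$ satisfies Assumption \ref{Standing}, then its system of Cox
equations is tame.
\end{corollary}

\begin{proof}
By Theorem \ref{KnownCox} we have $\kappa=-K_X$, and the hypotheses of
Lemma \ref{Second} hold. If $q$ were not tame, Lemma \ref{First} would
give a point of $Z$, since $p\neq0$ outside $\cN$.
\end{proof}

\subsection{Moving the equations}\label{MovingSection}

Next we compare the Cayley functions of two tame systems. The tool is a
vector field normalized by a control function, a device which goes back to
Kuo \cite{Kuo}.

\begin{lemma}\label{Flow}
Tame systems form a Zariski open subset of $Q$. If $q$ and $q'$ are tame,
then there is a $\bT$-equivariant diffeomorphism $\Phi$ of $E\setminus\cN$
such that $W_q\circ\Phi=W_{q'}$.
\end{lemma}

\begin{proof}
Grade $A=\bC[E]^\bT$ by the total degree in the variables $p_a$. Then
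$A_0=\bC$, and $A$ is generated by finitely many monomials $g_\nu$ of
degrees $d_\nu>0$, whose common zero set is $\cN$. Let $\Theta_{k-1}$ be
the space of $\bT$-invariant polynomial vector fields which raise the
degree in $p$ by $k-1$. By positivity of the grading of $S$, the spaces
$A_k$ and $\Theta_{k-1}$ have finite dimension. The image of the linear
map
\begin{equation}\label{Jacobian}
 \Theta_{k-1}\longrightarrow A_k,\qquad \eta\longmapsto\eta(W_q),
\end{equation}
is the intersection of $A_k$ with the Jacobian ideal of $W_q$.

If $q$ is tame, then by the Nullstellensatz a power of each $g_\nu$ lies
in the Jacobian ideal, so \eqref{Jacobian} is onto for all large $k$.
Conversely, suppose that it is onto for one positive $k$ divisible by all
$d_\nu$. Then the monomials $h_\nu=g_\nu^{k/d_\nu}$ vanish on $C_q$, so
$q$ is tame. Surjectivity is an open condition on $q$, and the first claim
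follows.

Fix such a $k$ which works for both $q$ and $q'$. The open subset of $Q$
where \eqref{Jacobian} is onto is connected. Join $q'$ to $q$ inside it by
a smooth path, parametrized by $\tau\in[0,1]$, and let $W_\tau$ be the
corresponding Cayley functions. There are fields
$\eta_{\nu,\tau}\in\Theta_{k-1}$, depending smoothly on $\tau$, such that
$\eta_{\nu,\tau}(W_\tau)=h_\nu$. Put $\rho=\sum|h_\nu|^2$. Viewing vector
fields as $E$-valued functions, we consider on $E\setminus\cN=\{\rho>0\}$
the differential equation
\begin{equation}\label{ODE}
 \frac{dz}{d\tau}=-\,\frac{\partial W_\tau}{\partial\tau}(z)\,
 \sum_\nu\frac{\overline{h_\nu(z)}}{\rho(z)}\,\eta_{\nu,\tau}(z).
\end{equation}
It is $\bT$-invariant, and $W_\tau(z(\tau))$ is constant along its
solutions. It remains to see that every solution exists on the whole
interval $[0,1]$; then $\Phi$ is the flow from time $0$ to time $1$.

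We have $|g_\nu|\leq\rho^{d_\nu/2k}$, so every element of $A_j$ is bounded
by a constant times $\rho^{j/2k}$. We apply this to
$\partial W_\tau/\partial\tau\in A_1$ and to
$\eta_{\nu,\tau}(h_{\nu'})\in A_{2k-1}$. Along a solution we get
$|dh_{\nu'}/d\tau|\leq\mathrm{const}\cdot\rho^{1/2}$, and therefore
$|d\rho/d\tau|\leq\mathrm{const}\cdot\rho$. Hence $\rho$ stays in a compact
subset of $(0,\infty)$, and every element of $A$ stays bounded.

For each $j$, the polynomials having the same $\bT$-weight as $z_j$ form a
finitely generated $A$-module, which is preserved by invariant vector
fields. Choose a finite set of generators containing $z_j$. By what we
have just shown, along a solution of \eqref{ODE} these generators satisfy
a linear system of differential equations with bounded coefficients. So
$z_j$ stays bounded. The solution thus remains in a compact subset of
$E\setminus\cN$, and it extends to $[0,1]$.
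\end{proof}

Let $K\subseteq\bT$ be the maximal compact subgroup.

\begin{corollary}\label{Complement}
If $q$ and $q'$ are tame, then there is a continuous $K$-equivariant map
$\Psi:\bC^m\setminus Y_{q'}\to\bC^m\setminus Y_q$.
\end{corollary}

\begin{proof}
The map $\sigma(x)=(x,\overline{q'(x)})$ from $\bC^m$ to $E$ is
$K$-equivariant. For $x\notin Y_{q'}$ we have
$W_{q'}(\sigma(x))=\sum|q'_a(x)|^2>0$; in particular
$\sigma(x)\notin\cN$. Let $\Psi(x)$ be the component of $\Phi(\sigma(x))$
in $\bC^m$. Since $W_q(\Phi(\sigma(x)))\neq0$, the point $\Psi(x)$ is not
in $Y_q$.
\end{proof}

\subsection{Invariance of the walls}\label{WallsSection}

The map $\Psi$ rules out a new wall by an argument of Borsuk--Ulam type,
based on the cohomological index of Fadell and Husseini \cite{FH}.
Cohomology is taken with rational coefficients.

\begin{theorem}\label{SameChambers}
If $q,q'\in Q$ are tame, then $\Sigma_q(V)=\Sigma_{q'}(V)$ for every
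subspace $V$ spanned by some of the $w_i$. In particular, $q$ and $q'$
have the same chambers.
\end{theorem}

\begin{proof}
By symmetry it suffices to prove that $\omega(y)\subseteq\Sigma_{q'}(V)$
for every $y\in Y_q\cap\bC^V$. The set $\Sigma_{q'}(V)$ can only decrease
with $V$, so we may assume that $\omega(y)$ spans $V$. We may also assume
that $V\neq0$.

Suppose that the inclusion fails. As $\Sigma_{q'}(V)$ is closed, we can
find a rational class $\theta\in\omega(y)\setminus\Sigma_{q'}(V)$ which
lies in no proper subspace of $V$ spanned by degrees $w_i$. The open set
\[
 U=\{x\in\bC^V:\ \theta\in\omega(x)\}
\]
contains $y$ and is disjoint from $Y_{q'}$.

Let $G$ be the image of $\bT$ in $\mathrm{GL}(\bC^V)$. By the choice of
$\theta$, the orbit cone of every point of $U$ spans $V$. So $G$ acts on
$U$ with finite stabilizers and closed orbits. The quotient $U/G$ is a
simplicial toric variety, projective because the grading is positive, and
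$H^*_G(U)=H^*(U/G)$. Let
\[
 \zeta\in H^*_G(\bC^V)=H^*(BG)
\]
be the equivariant class of the subvariety $\overline{Gy}$. Its
restriction to $U$ is the class of the orbit $Gy$. This is a non-zero
multiple of the class of a point of $U/G$, so $\zeta$ has non-zero image
in $H^*_G(U)$.

On the other hand $\overline{Gy}\subseteq Y_q$, so $\zeta$ maps to zero in
$H^*_G(\bC^V\setminus Y_q)$. The space $\bC^V$ is the fixed locus of the
subtorus of $K$ whose Lie algebra is the annihilator of $V$. Hence the map
$\Psi$ of Corollary \ref{Complement} sends $U$ into $\bC^V\setminus Y_q$.
It commutes with the maximal compact subgroup of $G$, so it induces a
homomorphism of $H^*(BG)$-algebras
$H^*_G(\bC^V\setminus Y_q)\to H^*_G(U)$. Therefore $\zeta$ maps to zero in
$H^*_G(U)$, a contradiction.
\end{proof}

\subsection{Mori chambers in Fano families}\label{MainSection}

\begin{theorem}\label{Main}
Let $X$ be a smooth Fano variety or, more generally, a quasi-smooth
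terminal $\bQ$-factorial Fano variety. Suppose that its Cox ring is a
complete intersection.
\begin{enumerate}
\item The Mori chamber decomposition of the effective cone of $X$ depends
only on the degrees $w_i,e_a\in\Cl X$ of the generators and relations. Its
open chambers are the chambers of a general system of equations of degrees
$e_1,\dots,e_c$.
\item Let $\cX\to B$ be any deformation of $X$, with the class groups of
the fibres identified as in Theorem \ref{Flat}. For all $t$ in a
neighbourhood of $0$, the varieties $X_t$ and $X$ have the same Mori
chamber decomposition. In particular, they have the same nef cone and the
same decomposition of the movable cone.
\end{enumerate}
\end{theorem}

\begin{proof}
The system $q$ of Cox equations of $X$ is tame by Corollary \ref{CoxTame}.
By Lemma \ref{Flow} a general member of $Q$ is tame as well. Theorem
\ref{SameChambers} and Section \ref{CoxSection} now give the first
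statement.

For the second, write $\Cox X_t=S/(q(t))$ as in Lemma \ref{Lift}. By Lemma
\ref{Flow} the system $q(t)$ is tame for $t$ in a Zariski neighbourhood of
$0$, so it has the same chambers as $q$. The nef cone is the closure of
the chamber containing the anticanonical class, and the movable cone is
constant by \cite[Thm.~6.8]{dFH}.
\end{proof}

De Fernex and Hacon treated toric varieties. Combining Theorem \ref{Main}
with \cite{HausenSuess} we get the next case; here the torus action need
not extend to the deformation.

\begin{corollary}
Let $X$ be a Fano manifold of dimension $n$ with an effective action of a
torus of dimension $n-1$. Then the Mori chamber decomposition is constant
near $X$ in every deformation of $X$.
\end{corollary}

Tameness also restricts specializations of toric Fano manifolds.

\begin{corollary}\label{Toric}
Let $X$ be a Fano manifold whose Cox ring is a complete intersection. If
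$X$ has a deformation with toric general fibre, then $X$ is toric.
\end{corollary}

\begin{proof}
By Theorem \ref{Flat}, the ring $\Cox X=S/(q)$ has the Hilbert series of a
polynomial ring, with variables of some degrees $w'_j$. Thus
\[
 \prod_a(1-\chi^{e_a})\prod_j(1-\chi^{w'_j})=\prod_i(1-\chi^{w_i})
\]
in the group ring of $\Lambda$. Comparing the non-constant terms of lowest
$\delta$-degree and cancelling factors one by one, we see that every $e_a$
occurs among the $w_i$.

Suppose that $c>0$. Choose $a$ with $\delta(e_a)$ maximal and $i$ with
$w_i=e_a$. The equations have no linear terms, so $x_i$ occurs in none of
them. The point of $E$ with $x_i=p_a=1$ and all other coordinates zero is
then critical for $W_q$, and the invariant $x_ip_a$ does not vanish at it.
This contradicts Corollary \ref{CoxTame}. So $\Cox X$ is a polynomial
ring, and $X$ is toric by \cite[Cor.~2.10]{HuKeel}.
\end{proof}

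The complete intersection hypothesis enters through the formula
$-K_X=\kappa$ and through Lemma \ref{Second}. Whether the second part of
Theorem \ref{Main} holds for every Fano manifold remains open.

\end{document}
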